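\documentclass{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\bx}{\operatorname{\mathsf{box}}}
\newcommand{\lt}[2]{\mathsf{let}\ #1 \Leftarrow #2\ \mathsf{in}\ }
\newcommand{\fx}[1]{\mathsf{fix}\ #1\ \mathsf{in\ box}\ }
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\tup}[1]{\langle #1 \rangle}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\id}{\mathit{id}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Syn}{\mathbf{Syn}}
\newcommand{\Ne}{\mathrm{Ne}}
\newcommand{\Nf}{\mathrm{Nf}}
\newcommand{\case}[1]{\par\smallskip\noindent\textsc{Case}(#1).}

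\begin{document}

\title{Deciding Equality in Dual-context Modal Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the decision problem for equality of proofs in Kavvos's dual-context calculi for the modal logics K, T, K4, S4 and GL. We show that the terms of each calculus form its initial categorical model. The first four calculi embed faithfully in the simply-typed lambda calculus, so their equality is decidable and is determined by finite models. The calculus for GL, contrary to a published claim, is not even weakly normalizing, and its equality is $\Sigma^0_1$-complete. Finally, we determine when further equations can restore decidability: a model of GL validates a decidable theory if and only if some power of its modality identifies all proofs.
\end{abstract}

\maketitle

\section*{Introduction}

A Curry-Howard-Lambek correspondence comes with a notion of equality of proofs. If we can decide this equality, then we can decide which diagrams commute in all models. Such a procedure is also needed before the calculus can serve as the basis of a dependent type checker.

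Kavvos \cite{Kav20} gave a correspondence of this kind for the necessity fragments of five constructive modal logics. His calculi $\s{DK}$, $\s{DT}$, $\s{DK4}$, $\s{DS4}$ and $\s{DGL}$ keep modal and intuitionistic assumptions in separate zones, and are interpreted in cartesian closed categories with a product-preserving endofunctor $F$. He left two problems open: to decide equality \cite[\S4]{Kav20}, and to build an initial model from the syntax \cite[\S6.4]{Kav20}. We solve both, for all five calculi.

By a \emph{theory} we mean an extension of the equality of $\s{DGL}$ that is closed under substitution of types for atoms. A theory is \emph{nilpotent} if, for some $n$, it identifies all proofs of each type $\Box^n A$. Precise definitions are in \S\ref{sec:theories}.

\begin{mainthm}\leavevmode
\begin{enumerate}
\item For each of the five calculi, the terms modulo equality form the initial model.
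\item For $\s{DK}$, $\s{DT}$, $\s{DK4}$ and $\s{DS4}$ there is a computable translation into the simply-typed $\lambda$-calculus that preserves and reflects equality. Hence equality in these calculi is decidable.
\item $\s{DGL}$ has terms that are not equal to any normal term. Its equality is $\Sigma^0_1$-complete.
\item A theory contains a decidable theory if and only if it is nilpotent. Thus a G\"odel-L\"ob category validates a decidable theory if and only if, for some $n$, every object $F^nX$ is subterminal.
\item There are continuum many nilpotent theories. Hence `contains a decidable theory' in \textup{(4)} cannot be replaced by `is decidable.'
\end{enumerate}
\end{mainthm}

\subsection*{A road map}

After recalling the calculi (\S\ref{sec:calculi}) we prove initiality (\S\ref{sec:init}). This allows us to work with categorical combinators, and so to avoid commuting conversions altogether. We then show that every proof is denoted by a normal expression (\S\ref{sec:nf}). Interpreting the modality as exponentiation by a monoid separates these expressions, which gives (2) (\S\ref{sec:decide}). Parts (3)--(5) are proved in \S\ref{sec:gl}.

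\subsection*{The trouble with L\"ob's rule}

Part (3) contradicts the strong normalization result for $\s{DGL}$ in \cite[\S4.5]{Kav20}. A fixed point unfolds only when it meets an elimination, but its own body can supply that elimination. We give a short counterexample in \S\ref{sec:loop}. None of our proofs rely on the normalization or confluence results of \cite{Kav20}.

Part (4) shows that undecidability does not come from a poor choice of equations. One might hope to add uniqueness of fixed points, or some weaker principle, and obtain a decidable theory that is still sound in the topos of trees. No such theory exists.

\subsection*{Related work on deciding equality}

Normalization with $\eta$ is known for modal calculi whose contexts are stacks, or contain locks. The closest result is that of Hu and Pientka \cite{HP22}, who treat the Kripke-style calculus of \cite{DP01} uniformly for $\s K$, $\s T$, $\s{K4}$ and $\s{S4}$. They point to commuting conversions as the difficulty in the dual-context style. Valliappan, Ruch and Tom\'e Corti\~nas \cite{VRT22} treat Fitch-style calculi, and Gratzer \cite{Gra22} treats multimodal type theory. Among calculi with $\s{let}$, Acclavio, Catta and Olimpieri \cite{ACO23} give canonical forms for a system with delayed substitutions for the $(\to,\Box)$ fragment of $\s K$, and Ohta and Hasegawa \cite{OH06} treat dual-context linear logic.

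Our normal expressions are those of Hu and Pientka, extended with products, and we use the familiar logical predicate behind normalization by evaluation \cite{AHS95}. The additional step is to run that argument inside the dual-context term category, where $\Box$ is not assumed to have a left adjoint. We do so by reading a stack as an endofunctor, an idea related to the iterated enrichment of \cite{NKM18}.

\subsection*{Related work on undecidability}

Gratzer and Birkedal \cite{GB22} show that conversion is undecidable in a guarded type theory in which the L\"ob operator unfolds, $\s{next}$ is injective on closed terms, and there is a type of streams of natural numbers. Their corrected proof follows Berger and Setzer \cite{BS18}, whose use of inseparable sets we also adopt. These arguments run Turing machines on a primitive type of natural numbers. $\s{DGL}$ has neither that type nor recursive types.

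For the simply-typed $\lambda Y$-calculus, Statman \cite{Sta02} proved that conversion is undecidable. Recently Xiao and Sun \cite{XS26} proved the same for equality of B\"ohm trees, by way of safe recursion schemes of order four. Each of these results concerns a single theory. Part (4) implies that \emph{every} consistent theory of the $\lambda Y$-calculus with finite products is undecidable (Corollary~\ref{cor:lambdaY}), though we make no claim about order or safety.

Our arithmetic combines several known devices. Kobayashi \cite{Kob19} encoded Diophantine equations in higher-order grammars. Testing for zero with a product of consecutive differences occurs in \cite{BPS18,XS26}, and the latter also compares the two halves of a signed Church numeral. Making a zero permanent by accumulating a product occurs in \cite{MMK24}.

\section{The calculi and their models}\label{sec:calculi}

\subsection{Terms and equations}

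Let $\LL\in\{\s K,\s T,\s{K4},\s{S4},\s{GL}\}$. The types of $\s D\LL$ are
\[ A,B ::= p \mid \mathbf 1 \mid A\times B \mid A\to B \mid \Box A \]
where $p$ ranges over countably many atoms. In a judgment $\Delta;\Gamma\vdash M:A$ the zone $\Delta$ is modal. The rules of the simply-typed $\lambda$-calculus act on $\Gamma$. In $\s{DT}$ and $\s{DS4}$ the variables of $\Delta$ may also be used as terms. The remaining rules are
\[
\frac{\Delta;\Gamma\vdash M:\Box A \qquad \Delta,u:A;\Gamma\vdash N:C}{\Delta;\Gamma\vdash \lt uM N:C}
\qquad
\frac{\Delta';\Gamma'\vdash M:A}{\Delta;\Gamma\vdash \bx M:\Box A}
\]
where $\Delta';\Gamma'$ is $\cdot\,;\Delta$ for $\s K$ and $\s T$, is $\Delta;\Delta$ for $\s{K4}$, and is $\Delta;\cdot$ for $\s{S4}$. For $\s{GL}$ the introduction rule is instead
\[ \frac{\Delta;\Delta,z:\Box A\vdash M:A}{\Delta;\Gamma\vdash \fx z M:\Box A} \]
and $\bx M$ abbreviates the case in which $z$ is not free in $M$. If a variable is in both zones, its occurrences under a box refer to the modal copy, and the others to the intuitionistic copy. This convention replaces the complementary variables of \cite{Kav20}.

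Equality is the typed congruence generated by $\beta\eta$ for $\mathbf 1$, $\times$ and $\to$, and by
\begin{align*}
\lt u{\bx M}N &= N[M/u]\\
\lt u{(\fx zM)}N &= N[M[\fx zM/z]/u]\\
\lt uM{\bx u} &= M\\
C[\lt uMN] &= \lt uM{C[N]}\\
\lt uMN &= N \qquad (u \text{ not free in } N)\\
\lt uM{\lt vMN} &= \lt uM{N[u/v]}
\end{align*}
The second equation belongs to $\s{DGL}$ only. In the fourth, the hole of $C[-]$ is not under a box, and no variable may be captured or freed. We write $\equiv$ for syntactic identity.

\begin{rem}
The logics of \cite{Kav20} contain $\top$, but the grammar of types omits $\mathbf 1$. Adding it is conservative. Call a type \emph{trivial} if it is $\mathbf 1$, a product of trivial types, or of the form $A\to B$ or $\Box B$ with $B$ trivial. From a term of non-trivial type, delete all arguments, components, binders and $\s{let}$-bindings of trivial type, together with the projections that become redundant. This operation commutes with substitution, turns each axiom into an axiom or an identity, and fixes terms that do not mention $\mathbf 1$.
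\end{rem}

\subsection{Models}

An \emph{$\LL$-category} is a cartesian closed category, with exponentials $[X,Y]$, equipped with an endofunctor $F$ that preserves finite products. We write $m$ for the inverses of the comparison maps, e.g.\ $m:FX\times FY\to F(X\times Y)$. In addition we require
\begin{itemize}
\item for $\s T$ and $\s{S4}$, a natural transformation $\epsilon:F\Rightarrow\mathrm{Id}$;
\item for $\s{K4}$, $\s{S4}$ and $\s{GL}$, a natural $\delta:F\Rightarrow F^2$ with $F\delta\circ\delta=\delta F\circ\delta$;
\item for $\s{S4}$, that $(F,\epsilon,\delta)$ be a comonad;
\item for $\s{GL}$, arrows $Y_X:F[FX,X]\to FX$ such that
\begin{equation}\label{eq:Y}
Y=\s{ap}\circ\tup{\id,\,FY\circ\delta},\qquad\text{where } \s{ap}=F\s{ev}\circ m.
\end{equation}
\end{itemize}
These are the structures of \cite[\S5]{Kav20}, with G\"odel-L\"ob categories presented by strong fixed point combinators. A \emph{model} is an $\LL$-category with chosen structure and a valuation of the atoms. A \emph{morphism of models} is a functor that strictly preserves all these data.

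In a model, the context $\vec u:\vec B;\vec x:\vec A$ is interpreted by $\prod_i F\sem{B_i}\times\prod_j\sem{A_j}$. A $\s{let}$ is interpreted by composition, and a modal variable by a projection followed by $\epsilon$. Finally,
\[ \sem{\bx M}=F\sem M\circ b, \qquad \sem{\fx zM}=Y\circ F(\lambda\sem M)\circ b. \]
Here $b:\sem{\Delta;\Gamma}\to F\sem{\Delta';\Gamma'}$, where $\Delta';\Gamma'$ is $\Delta;\Delta$ for $\s{GL}$. It is $m$ composed with a tuple, which has a projection for each variable of $\Gamma'$, and a projection followed by $\delta$ for each variable of $\Delta'$.

From \cite[\S\S3,\,6]{Kav20} we use the admissibility of weakening and substitution, and the soundness theorem: if $M=N$ in $\s D\LL$, then $\sem M=\sem N$ in every model.

\section{Initiality}\label{sec:init}

\subsection{The term category}

Let $\Syn_\LL$ have the types as objects, and the closed terms of type $A\to B$, modulo equality, as arrows from $A$ to $B$. It is cartesian closed in the usual way. We put $FA=\Box A$ and, as appropriate to $\LL$,
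\begin{align*}
\Box f&\equiv\lambda x.\,\lt ux{\bx(f\,u)}\\
m&\equiv\lambda y.\,\lt u{\pi_1y}{\lt v{\pi_2y}{\bx\tup{u,v}}}\\
\epsilon&\equiv\lambda x.\,\lt uxu\\
\delta&\equiv\lambda x.\,\lt ux{\bx\bx u}\\
Y&\equiv\lambda x.\,\lt ux{\fx z{(u\,z)}}
\end{align*}
The $\beta$ rules give
\begin{equation}\label{eq:compute}
\begin{gathered}
\Box f\,(\bx M)=\bx(fM),\qquad m\tup{\bx M,\bx N}=\bx\tup{M,N},\\
\epsilon(\bx M)=M,\qquad \delta(\bx M)=\bx\bx M,\\
Y(\bx M)=\fx z{(Mz)}.
\end{gathered}
\end{equation}
We also need the extended $\eta$ rule of \cite[\S6.1]{Kav20}. For an intuitionistic variable $x:\Box A$,
\begin{equation}\label{eq:eta}
P[M/x]=(\lambda x.P)(\lt uM{\bx u})=\lt uM{P[\bx u/x]}.
\end{equation}
Thus two terms are equal as soon as they become so on substituting $\bx u$ for $x$.

\begin{thm}[Initiality]\label{thm:init}
$\Syn_\LL$ is the initial model. Moreover, $\Delta;\Gamma\vdash M=N:A$ if and only if $M$ and $N$ have the same interpretation in $\Syn_\LL$.
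\end{thm}

\begin{proof}
We first show that $\Syn_\LL$ is a model. By \eqref{eq:eta} it suffices to check each law on arguments $\bx u$, or pairs of such, where \eqref{eq:compute} applies. Functoriality is immediate. So is the fact that $m$ is inverse to $\tup{\Box\pi_1,\Box\pi_2}$, by $\eta$ for pairs. The object $\Box\mathbf 1$ is terminal because $\bx u=\bx{*}$. Both sides of the naturality square for $\epsilon$ give $f\,u$, and both sides of that for $\delta$ give $\bx\bx(f\,u)$. Both sides of coassociativity give $\bx\bx\bx u$, and the counit laws give $\bx u$. Finally, for $Z\equiv\fx z{(u\,z)}$ we have
\[ Y(\bx u)=Z=\lt vZ{\bx v}=\bx(u\,Z)=\bx(u\,(Y(\bx u))), \]
which is \eqref{eq:Y}.

Next, let $\widehat M$ be the interpretation of $\vec u:\vec B;\vec x:\vec A\vdash M:C$ in $\Syn_\LL$. We show that
\begin{equation}\label{eq:self}
\widehat M\tup{\bx\vec u,\vec x}=M
\end{equation}
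by induction on $M$. The non-modal cases are standard, and the case of a modal variable is $\epsilon(\bx u)=u$.

\case{$\lt vMN$} By the induction hypothesis for $M$, the left side is $\widehat N\tup{\bx\vec u,M,\vec x}$. By \eqref{eq:eta} this is $\lt vM{\widehat N\tup{\bx\vec u,\bx v,\vec x}}$, and we use the hypothesis for $N$.

\case{$\bx M$ and $\fx zM$} By \eqref{eq:compute}, $b\tup{\bx\vec u,\vec x}=\bx T$, where $T$ is the tuple that \eqref{eq:self} associates with $\Delta';\Gamma'$. So the left side is $\bx(\widehat M\,T)=\bx M$. For $\s{GL}$ it is $Y(\bx\lambda z.M)=\fx zM$.

\smallskip
Together with soundness, \eqref{eq:self} proves the second assertion. It also shows that every arrow $f$ is the interpretation of $\cdot\,;x:A\vdash f\,x:B$. Morphisms of models commute with interpretation, so a morphism $\Syn_\LL\to\CC$ must send $f$ to $\sem{\cdot\,;x:A\vdash f\,x:B}$.

Conversely, this assignment is well-defined by soundness, and preserves the cartesian closed structure as usual. Unwinding the definitions shows that it sends $\Box f$, $\epsilon$, $\delta$ and $Y$ to the corresponding arrows of $\CC$. For $\s{S4}$ this uses $F\epsilon\circ\delta=\id$. For $\s{GL}$ it uses $Y\circ F(\lambda(g\circ\pi_1))=Fg$, which follows from \eqref{eq:Y}.
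\end{proof}

In particular, every arrow of $\Syn_\LL$ is built from $m$, $\epsilon$, $\delta$ and $Y$ (where present) by the cartesian closed operations and the functor $\Box$.

\subsection{Theories}\label{sec:theories}

Let $\s{tt}\equiv\lambda xy.x$ and $\s{ff}\equiv\lambda xy.y$, of type $p\to p\to p$.

\begin{defi}
A \emph{theory} is an equivalence relation $\approx$ between closed $\s{DGL}$ terms of the same type that contains equality, and is preserved by application, by $\bx$, and by substitution of types for atoms. We write $\s{DGL}_n$ for the least theory in which $\bx^n\s{tt}\approx\bx^n\s{ff}$. A theory is \emph{nilpotent} if it contains some $\s{DGL}_n$.
\end{defi}

Every operation on the arrows of $\Syn_{\s{GL}}$ can be expressed using closed terms, application and $\bx$. Hence the quotient of $\Syn_{\s{GL}}$ by a theory is a model. Conversely, the equations that hold in a $\s{GL}$-category $\CC$ under all valuations form a theory. We say that $\CC$ \emph{validates} every theory contained in that one.

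\begin{lem}\label{lem:nil}\leavevmode
\begin{enumerate}
\item A $\s{GL}$-category validates $\s{DGL}_n$ if and only if every $F^nX$ is subterminal.
\item A $\s{K4}$-category in which every $F^nX$ is terminal can be made a $\s{GL}$-category.
\end{enumerate}
\end{lem}

\begin{proof}
(1) One direction is clear. For the other, apply $F^n$ to the evaluation map $[X,[X,X]]\times X\times X\to X$. Supplying $\bx^n\s{tt}$ and $\bx^n\s{ff}$ as the first argument yields the two projections $F^nX\times F^nX\to F^nX$, which are therefore equal.

(2) Put $D=F[FX,X]$, and define $y_k:F^kD\to F^kFX$ as follows. For $k\ge n$ it is the unique arrow. For $k<n$ it is $F^k\s{ap}\circ\tup{\id,\,y_{k+1}\circ F^k\delta}$, where we suppress the product isomorphism of $F^k$. Downward induction gives $Fy_k=y_{k+1}$, so $y_0$ satisfies \eqref{eq:Y}.
\end{proof}

\section{Normal forms}\label{sec:nf}

\subsection{Stacks}

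Let $O_\LL$ be $\{1\}$ for $\s K$, $\{0,1\}$ for $\s T$, $\{1,2,\dots\}$ for $\s{K4}$ and $\s{GL}$, and $\NN$ for $\s{S4}$. Fix a model $\CC$, and write $A$ for $\sem A$. For $k\in O_\LL$ define $\kappa_k:F\Rightarrow F^k$ by $\kappa_0=\epsilon$, $\kappa_1=\id$, and $\kappa_{k+1}=\kappa_kF\circ\delta$ for $k\ge1$. The coassociativity and counit laws give
\begin{equation}\label{eq:kappa}
F^i\kappa_kF^j\circ\kappa_{i+1+j}=\kappa_{i+k+j}
\end{equation}
whenever $k$ and $i+1+j$ are in $O_\LL$, in which case so is $i+k+j$.

A \emph{stack} $\Psi$ is a list of distinct variables, each of which is either a typed variable $x:B$ or a \emph{lock} $w$. It determines an endofunctor $T_\Psi$, which is the identity if $\Psi$ is empty, and otherwise is given by
\[ T_{\Psi,x:B}X=T_\Psi[B,X],\qquad T_{\Psi,w}X=T_\Psi FX. \]
We put $E(\Psi;X)=\CC(\mathbf 1,T_\Psi X)$, so that $E(\Psi,\Phi;X)=E(\Psi;T_\Phi X)$. The functor $E(\Psi;-)$ preserves finite products. We write $f\cdot a$ for its action, $(a,a')$ for pairing, $*$ for the unique element of $E(\Psi;\mathbf 1)$, and $a\,a'$ for $\s{ev}\cdot(a,a')$.

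A \emph{move} $\rho:\Psi\to\Psi'$ either inserts a typed variable, or replaces a lock by $k\in O_\LL$ consecutive locks. It induces a natural transformation $T_\Psi\Rightarrow T_{\Psi'}$, obtained by whiskering the constant map $X\to[B,X]$ or $\kappa_k$ respectively. We therefore have maps $\rho:E(\Psi;X)\to E(\Psi';X)$, natural in $X$. By naturality they commute with pairing and application. A move $\Psi\to\Psi'$ extends to a move $\Psi,\Phi\to\Psi',\Phi$ with the same action. A \emph{renaming} is a finite sequence of moves.

If $\Phi$ has $k\in O_\LL$ locks, we let $\kappa_\Phi:F\Rightarrow T_\Phi$ be $\kappa_k$ followed by the insertion of the typed variables of $\Phi$. For any move $\rho:\Phi\to\Phi'$, the interchange law and \eqref{eq:kappa} give
\begin{equation}\label{eq:move}
\rho\circ\kappa_\Phi=\kappa_{\Phi'}.
\end{equation}

\subsection{Expressions}

We define \emph{neutral} expressions $\Psi\vdash e\downarrow A$ and \emph{normal} expressions $\Psi\vdash t\uparrow A$ by the following rules. Here $\Gamma$ has no locks, and $\Phi$ is empty or begins with a lock. The locks of $\Phi$ are $w_1,\dots,w_k$, and $k\in O_\LL$.
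\begin{gather*}
\frac{}{\Psi,x:A,\Gamma\vdash x\downarrow A}\qquad
\frac{\Psi\vdash e\downarrow\Box A}{\Psi,\Phi\vdash e[w_1\dots w_k]\downarrow A}\\[4pt]
\frac{\Psi\vdash e\downarrow A\to B\quad\Psi\vdash t\uparrow A}{\Psi\vdash e\,t\downarrow B}\qquad
\frac{\Psi\vdash e\downarrow A_1\times A_2}{\Psi\vdash\pi_ie\downarrow A_i}\qquad
\frac{\Psi\vdash e\downarrow p}{\Psi\vdash e\uparrow p}\\[4pt]
\frac{}{\Psi\vdash *\uparrow\mathbf 1}\quad
\frac{\Psi\vdash t\uparrow A\quad\Psi\vdash t'\uparrow B}{\Psi\vdash\tup{t,t'}\uparrow A\times B}\quad
\frac{\Psi,x:A\vdash t\uparrow B}{\Psi\vdash\lambda x.t\uparrow A\to B}\quad
\frac{\Psi,w\vdash t\uparrow A}{\Psi\vdash\lambda w.t\uparrow\Box A}
\end{gather*}
An expression of type $A$ in $\Psi$ denotes an element of $E(\Psi;A)$:
\begin{gather*}
|x|=\xi\cdot{*},\qquad |e[\vec w]|=\kappa_\Phi\cdot|e|,\qquad |e\,t|=|e|\,|t|,\qquad |\pi_ie|=\pi_i\cdot|e|,\\
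|{*}|={*},\qquad |\tup{t,t'}|=(|t|,|t'|),\qquad |\lambda x.t|=|t|,\qquad |\lambda w.t|=|t|.
\end{gather*}
In the first clause $\xi:\mathbf 1\to T_{x:A,\Gamma}A$ is the curried projection, and $*\in E(\Psi;\mathbf 1)$. Morphisms of models preserve denotations.

For the rest of this section $\CC$ is either $\Syn_\LL$ with $\LL\ne\s{GL}$, or the quotient of $\Syn_{\s{GL}}$ by $\s{DGL}_n$ with $n\ge1$. In the second case we call a stack \emph{deep} if it has at least $n$ locks. In the first case no stack is deep.

If $\Psi$ is deep then $E(\Psi;A)$ has at most one element. Indeed, $\s{tt}\cdot{*}=\s{ff}\cdot{*}$ holds at $A\to A\to A$ in any deep stack consisting only of locks. By inserting variables we see that it holds in $\Psi$. Hence $a=(\s{tt}\cdot{*})\,a\,a'=(\s{ff}\cdot{*})\,a\,a'=a'$.

Accordingly, we use the rules above only when the stack of the conclusion is not deep. In a deep stack, if $E(\Psi;A)$ is inhabited, its element is denoted by a new expression `$?$', which is both neutral and normal. Let $\Ne(\Psi;A)$ and $\Nf(\Psi;A)$ be the sets of denotations of neutral and normal expressions. In all stacks, deep or not, these sets are closed under the operations that interpret the rules.

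\begin{lem}\label{lem:rename}
$\Ne$ and $\Nf$ are closed under renamings.
\end{lem}

\begin{proof}
We treat all insertions first and then all replacements, each by induction on the expression. If the target of the move $\rho$ is deep there is nothing to prove. Otherwise its source is not deep either. Application, projection, pairing and $*$ follow by naturality, and the two abstractions by extending the move.

\case{$x$} If $\rho$ acts on $\Psi$, then $\rho(\xi\cdot{*})=\xi\cdot{*}$ by naturality. Otherwise $\rho$ inserts a variable into $\Gamma$, and takes $\xi$ to the corresponding curried projection.

\case{$e[\vec w]$} If $\rho$ acts on $\Psi$, which includes an insertion at its end, then $\rho(\kappa_\Phi\cdot|e|)=\kappa_\Phi\cdot\rho|e|$, and we use the induction hypothesis. Otherwise $\rho$ turns $\Phi$ into some $\Phi'$, and the result is $\kappa_{\Phi'}\cdot|e|$ by \eqref{eq:move}. This has the required form unless $\Phi'$ begins with a typed variable, which can only happen if $\rho$ deletes a lock. In that case write $\Phi'=\Gamma,\Phi''$ with $\Gamma$ the longest prefix without locks. Then $\kappa_{\Phi'}\cdot|e|=\kappa_{\Phi''}\cdot\sigma|e|$, where $\sigma:\Psi\to\Psi,\Gamma$ consists of insertions. These have already been treated.
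\end{proof}

\subsection{Reducibility}

We define $R(\Psi;A)\subseteq E(\Psi;A)$ by induction on $A$:
\begin{gather*}
R(\Psi;p)=\Ne(\Psi;p),\qquad R(\Psi;\mathbf 1)=\{*\},\qquad R(\Psi;\Box A)=R(\Psi,w;A),\\
R(\Psi;A\times B)=\{(a,a')\mid a\in R(\Psi;A),\ a'\in R(\Psi;B)\},
\end{gather*}
and $f\in R(\Psi;A\to B)$ just if $(\rho f)\,a\in R(\Psi';B)$ for all renamings $\rho:\Psi\to\Psi'$ and all $a\in R(\Psi';A)$. By induction on $A$, these sets are closed under renamings, and $R(\Psi;A)=E(\Psi;A)$ if $\Psi$ is deep.

\begin{lem}\label{lem:reify}
$\Ne(\Psi;A)\subseteq R(\Psi;A)\subseteq\Nf(\Psi;A)$.
\end{lem}

\begin{proof}
By induction on the type. Atoms, $\mathbf 1$ and products are immediate.

\case{$\Box A$} As $\kappa_1=\id$, we have
\[ \Ne(\Psi;\Box A)\subseteq\Ne(\Psi,w;A)\subseteq R(\Psi,w;A)\subseteq\Nf(\Psi,w;A)\subseteq\Nf(\Psi;\Box A). \]

\case{$A\to B$} Let $f$ be neutral and $a\in R(\Psi';A)$. Then $a$ is normal, and $\rho f$ is neutral by Lemma~\ref{lem:rename}. So $(\rho f)\,a$ is neutral, and hence lies in $R$.

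Now let $f\in R(\Psi;A\to B)$, and let $\rho$ append $x:A$ to $\Psi$. The element $|x|$ is neutral, so $(\rho f)\,|x|\in R(\Psi,x:A;B)\subseteq\Nf(\Psi,x:A;B)$. Viewed in $E(\Psi;A\to B)$, this element is the image of $f$ under the arrow $g\mapsto\lambda x.\,g\,x$, which is the identity. Hence $f$ is normal.
\end{proof}

\begin{thm}[Normal forms]\label{thm:nf}
Every arrow $\mathbf 1\to A$ of $\CC$ is denoted by a normal expression in the empty stack.
\end{thm}

\begin{proof}
Call $f:A\to B$ \emph{good at $\Psi$} if $f\cdot(-)$ maps $R(\Psi;A)$ into $R(\Psi;B)$, and \emph{good} if it is good at every stack. We show that all arrows are good, using the generators provided by Theorem~\ref{thm:init}.

Identities, projections, terminal maps and evaluation are good, and composition and pairing preserve goodness. So does currying, because $(\rho(\lambda f\cdot c))\,a=f\cdot(\rho c,a)$. The arrow $\Box f$ is good at $\Psi$ exactly when $f$ is good at $\Psi,w$. The arrows $m$ act as tupling in $E(\Psi,w;-)$, so they are good. The arrows $\epsilon$ and $\delta$ act as moves on the last lock of $\Psi,w$, so they are good too.

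For $Y$ we use downward induction on the number of locks of $\Psi$. Every arrow is good at a deep stack. If $Y$ is good at $\Psi,w$, then $\Box Y$ is good at $\Psi$, and hence so is $Y$ by \eqref{eq:Y}.

Finally, any $f:\mathbf 1\to A$ equals $f\cdot{*}\in R(\cdot\,;A)$, and Lemma~\ref{lem:reify} applies.
\end{proof}

\section{Deciding equality}\label{sec:decide}

Let $\Lambda$ be the term category of the simply-typed $\lambda$-calculus with finite products, over our atoms and one new atom $\iota$. Every such term is $\beta\eta$-equal to exactly one long normal form, which can be computed \cite{JG95}.

The type $W\equiv\iota\to\iota$ is a monoid under composition. Hence
\[ FX=W\to X,\qquad \epsilon\,g=g\,\id,\qquad \delta\,g=\lambda w\,w'.\,g\,(w\circ w') \]
is a product-preserving comonad on $\Lambda$. For $\LL\ne\s{GL}$ this makes $\Lambda$ a model, with each atom interpreted as itself. We write $M^\circ$ for the interpretation of $M$ in this model. It is clearly computable.

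\begin{thm}[Faithfulness]\label{thm:faithful}
Let $\LL\ne\s{GL}$, and let $M$ and $N$ be terms of $\s D\LL$ with the same context and type. Then $M=N$ if and only if $M^\circ=_{\beta\eta}N^\circ$. In particular, equality in $\s D\LL$ is decidable.
\end{thm}

\begin{proof}
One direction is soundness. For the other, Theorem~\ref{thm:init} and currying allow us to assume that $M$ and $N$ are closed. By Theorem~\ref{thm:nf} they are denoted by normal expressions $t$ and $t'$. Then $M^\circ$ and $N^\circ$ are the denotations of $t$ and $t'$ in $\Lambda$.

In $\Lambda$, the set $E(\Psi;A)$ consists of the terms of type $A^\circ$ in the context $\Psi^\circ$, where locks have type $W$. Moreover, $\kappa_k\,g=\lambda w_1\dots w_k.\,g\,(w_1\circ\dots\circ w_k)$. So an expression denotes itself, read as a simply-typed term, provided that we read
\[ e[w_1\dots w_k]\quad\text{as}\quad e\,(\lambda i:\iota.\ w_1(\cdots(w_k\,i))). \]
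Under this reading a normal expression is a long normal form. The reading is injective at each stack and type: since $W$ is not the translation of any type, locks and brackets can be recognised by their types. Hence $M^\circ=_{\beta\eta}N^\circ$ implies $t\equiv t'$, and so $M=N$.
\end{proof}

\begin{cor}[Finite models]
Let $\LL\ne\s{GL}$. Distinct proofs in $\s D\LL$ are separated by a model in finite sets, in which $F$ is the comonad $[W,-]$ for a finite monoid $W$.
\end{cor}

\begin{proof}
Distinct parallel arrows of $\Lambda$ are separated by some interpretation of the atoms as finite sets \cite{Sol83}. Compose this interpretation with $(-)^\circ$.
\end{proof}

\section{The case of $\s{GL}$}\label{sec:gl}

\subsection{Failure of normalization}\label{sec:loop}

The reduction of \cite[\S4]{Kav20} consists of the $\beta$ rules and three commuting conversions. The latter move a $\s{let}$ out of a projection, out of the head of an application, and out of the scrutinee of another $\s{let}$. Reduction is allowed everywhere, including under $\s{fix}$.

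\begin{prop}
Reduction in $\s{DGL}$ is not weakly normalizing.
\end{prop}

\begin{proof}
In the context $f:\Box p\to p\,;\cdot$ the following terms have type $\Box p$:
\[ Z\equiv\fx z{\big(f\,(\lt vz{\bx v})\big)},\qquad \Omega\equiv\lt vZ{\bx v}. \]
The only redex in $\Omega$ is $\Omega$ itself, and it contracts to $\bx(f\,\Omega)$. The only redex in that term is again $\Omega$, and so on. The only maximal reduction sequence from $\Omega$ is therefore infinite.
\end{proof}

In the main induction of \cite[\S4.5]{Kav20}, the case of $\s{let}$ is written out for the rule of $\s K$. For $\s{GL}$ one would need to know that substituting a fixed point for its diagonal variable preserves reducibility, and $Z$ shows that it does not.

The term $\Omega$ is at least \emph{equal} to a normal term, namely $Z$. Even this can fail.

\begin{thm}\label{thm:nonormal}
There is a term of $\s{DGL}$ that is not equal to any normal term.
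\end{thm}

\begin{proof}
Pointed cpos and continuous maps form a $\s{GL}$-category, with $F$ and $\delta$ identities, and $Y$ the least fixed point operator. Interpret $p$ as the finite and infinite words over $\{a,b\}$, ordered by prefix. We work with modal variables $a,b:\Box p\to p$, interpreted as prefixing by the corresponding letter.

Consider normal terms $Q$ of type $p$ or $\Box p$, in contexts whose other variables all have type $p$ or $\Box p$. In a normal term, the major premise of an elimination is a variable followed by applications and projections. Hence
\[ Q ::= x \mid a\,Q\mid b\,Q\mid \lt vxQ\mid \fx zQ. \]
By induction, $Q$ denotes either a map that prefixes a fixed finite word to one of its variables, or a constant word that is finite or ultimately periodic.

Now let $A\equiv\Box p\to\Box p$ and $a'\equiv\lambda x.\,\lt vx{\bx(a\,(\bx v))}:A$. Define $H:\Box(\Box A\to p)$ by
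\begin{align*}
H\equiv\fx h{}\big(&\lambda y.\ \lt gy{\lt kh{}}\\
&\quad b\,(\bx(a\,(g\,(\bx(k\,(\bx(a'\circ g)))))))\big).
\end{align*}
Its interpretation satisfies $H(g)=b\,a\,g(H(a\circ g))$. So $\lt kH{\bx(k\,(\bx\id))}$ denotes the word $b\,a\,b\,a^2\,b\,a^3\cdots$, which is not ultimately periodic. By soundness it is not equal to a normal term.
\end{proof}

The same model shows that the equality of $\s{DGL}$ is not nilpotent.

\subsection{Some arithmetic}

We next build two simply-typed processes from two polynomials. A root of the first polynomial makes their states merge, whereas a root of the second makes their outputs differ. Roots are taken in $\NN^k$.

Let $\s{Nat}_X\equiv(X\to X)\to X\to X$, with Church numerals $\num n$. Addition and multiplication are definable at each of these types. Fix an atom $o$, and put
\[ \s{Nat}\equiv\s{Nat}_o,\quad \s{Int}\equiv\s{Nat}\times\s{Nat},\quad \s{Loop}\equiv\s{Nat}_{\s{Nat}\times\s{Int}},\quad \s{St}\equiv\s{Loop}\times\s{Int}. \]

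\begin{lem}\label{lem:arith}
From $\varphi,\psi\in\mathbb Z[x_1,\dots,x_k]$ we can compute closed terms $s^+,s^-:\s{St}$, $\s{step}:\s{St}\to\s{St}$ and $\s{out}:\s{St}\to\s{Nat}$ with the following properties, where $s^\pm_n\equiv\s{step}^n s^\pm$.
\begin{enumerate}
\item If $\varphi$ has a root and $\psi$ has none, then $\s{out}\,s_n^+=\s{out}\,s^-_n$ for all $n$, and $s^+_n=s^-_n$ for some $n$.
\item If $\psi$ has a root and $\varphi$ has none, then $\s{out}\,s_n^+$ and $\s{out}\,s^-_n$ equal distinct numerals for some $n$.
\end{enumerate}
\end{lem}

\begin{proof}
A term equal to $\tup{\num a,\num b}$ \emph{represents} the integer $a-b$. We add such terms componentwise, negate them by swapping, and multiply them by
\[ \tup{a,b}\otimes\tup{c,d}=\tup{ac+bd,\ ad+bc}. \]
Thus every integer polynomial is definable, with arguments in $\s{Nat}$ and value in $\s{Int}$. Note that swapping the first argument of $\otimes$ swaps the result.

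Suppose that $G:\s{Nat}\to\s{Int}$ defines a function $\gamma$, and that $\num n:\s{Loop}$. Then
\[ \pi_2\big(\num n\ (\lambda\tup{i,z}.\,\tup{i+\num1,\ z\otimes G\,i})\ \tup{\num0,\tup{\num1,\num0}}\big) \]
represents $\prod_{i<n}\gamma(i)$. Bounded sums are defined in the same way. These loops can be nested, since $G$ may mention the indices of outer loops.

Obtain a polynomial $L(n)$ from $\psi^2$ by replacing each coefficient by its absolute value, and each variable by $n$. It is definable at $\s{Loop}$, and $\psi(\vec x)^2\le L(n)$ for $\vec x\in[0,n)^k$. The functions
\[
g(n)=\prod_{\vec x\in[0,n)^k}\varphi(\vec x),\qquad
h(n)=\sum_{\vec x\in[0,n)^k}\ \prod_{j<L(n)}\big(j+1-\psi(\vec x)^2\big)
\]
are therefore defined by terms $\s g,\s h:\s{Loop}\to\s{Int}$, as every loop bound depends on $n$ alone. We have $g(n)=0$ just if $\varphi$ has a root in $[0,n)^k$. The inner product in $h(n)$ is $L(n)!$ if $\psi(\vec x)=0$, and is $0$ otherwise. So $h(n)\ne0$ just if $\psi$ has a root in $[0,n)^k$.

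Now put
\begin{gather*}
s^+\equiv\tup{\num0,\tup{\num1,\num0}},\qquad s^-\equiv\tup{\num0,\tup{\num0,\num1}},\\
\s{step}\equiv\lambda\tup{n,z}.\,\tup{n+\num1,\ z\otimes\s g\,n},\qquad
\s{out}\equiv\lambda\tup{n,z}.\,\pi_1(z\otimes\s h\,n).
\end{gather*}
Then $s^+_n=\tup{\num n,\tup{\num{a_n},\num{b_n}}}$ and $s^-_n=\tup{\num n,\tup{\num{b_n},\num{a_n}}}$, where $a_n-b_n=\prod_{i<n}g(i)$. The two outputs at time $n$ are numerals that differ by $(a_n-b_n)\,h(n)$. Both claims follow.
\end{proof}

\subsection{Undecidability}

We now run these processes under a modal fixed point. As there is no type of streams, the outputs are passed to a variable that stands for a stream constructor.

\begin{lem}\label{lem:sep}
From $\varphi$ and $\psi$ we can compute closed terms $M^+,M^-$ of $\s{DGL}$, of the fixed type $\Box(\Box(\s{Nat}\times q)\to q)\to\Box q$ with $q\not\equiv o$ an atom, such that
\begin{enumerate}
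\item if $\varphi$ has a root and $\psi$ has none, then $M^+=M^-$;
\item if $\psi$ has a root and $\varphi$ has none, then every theory in which $M^+\approx M^-$ is nilpotent.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta$ be $c:\Box(\s{Nat}\times q)\to q$. In the context $\Delta;\Delta,r:\Box(\Box\s{St}\to q)$ we have the following term of type $\Box\s{St}\to q$:
\[ B\equiv\lambda x.\ \lt sx{\lt kr{c\,\big(\bx\tup{\s{out}\,s,\ k\,(\bx(\s{step}\,s))}\big)}}. \]
For closed $S:\s{St}$ put $\s{run}(S)\equiv B[\fx rB/r]\,(\bx S)$. Three $\beta$-steps give
\begin{equation}\label{eq:run}
\Delta;\Delta\vdash\s{run}(S)=c\,\big(\bx\tup{\s{out}\,S,\ \s{run}(\s{step}\,S)}\big):q.
\end{equation}
We let $M^\pm\equiv\lambda y.\,\lt cy{\bx(\s{run}(s^\pm))}$.

(1) By Lemma~\ref{lem:arith}, all outputs agree, and $\s{run}(s^+_n)=\s{run}(s^-_n)$ for some $n$. Downward induction using \eqref{eq:run} gives $\s{run}(s^+_0)=\s{run}(s^-_0)$, and so $M^+=M^-$.

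(2) Choose $n$ such that $\s{out}\,s_n^+=\num a$ and $\s{out}\,s^-_n=\num b$ with $a\ne b$, and let $d=n+1$. We will instantiate $q$ with a type of streams of length $d$. Define types $Q_j$, closed terms $t_j:Q_{j+1}\to Q_j$, and closed terms $V_j(S):Q_j$ by
\begin{align*}
Q_0&\equiv\mathbf 1, & Q_{j+1}&\equiv\Box(\s{Nat}\times Q_j),\\
t_0&\equiv\lambda x.{*}, & t_{j+1}&\equiv\Box(\id\times t_j),\\
V_0(S)&\equiv{*}, & V_{j+1}(S)&\equiv\bx\tup{\s{out}\,S,\ V_j(\s{step}\,S)}.
\end{align*}
Substitute $Q_d$ for $q$ and $t_d$ for $c$, so that $\s{run}(S)$ becomes a closed term of type $Q_d$. For $j\le d$ let $\tau_j\equiv t_j\circ\dots\circ t_{d-1}:Q_d\to Q_j$, where $\tau_d$ is the identity. Functoriality gives $\tau_{j+1}\circ t_d=\Box(\id\times\tau_j)$ for $j<d$. Hence, by \eqref{eq:run},
\[ \tau_{j+1}\,\s{run}(S)=\bx\tup{\s{out}\,S,\ \tau_j\,\s{run}(\s{step}\,S)}. \]
By induction on $j$ we get $\tau_j\,\s{run}(S)=V_j(S)$ for all $S$. In particular $\s{run}(S)=V_d(S)$, and so $M^\pm(\bx t_d)=\bx V_d(s^\pm)$.

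Put $g_0\equiv\Box\pi_1$ and $g_{j+1}\equiv\Box(g_j\circ\pi_2)$, so that $g_j\,V_{j+1}(S)=\bx^{j+1}(\s{out}\,(\s{step}^jS))$. If $M^+\approx M^-$, then applying $\Box g_n$ to $M^\pm(\bx t_d)$ yields
\[ \bx^{n+2}\num a\approx\bx^{n+2}\num b. \]
Suppose that $a<b$, the other case being symmetric. Substitute the product $p^{b+1}$ for $o$, and number its components from $0$. Let $\s{rot}$ rotate a tuple one place to the left, and let
\[ D\equiv\lambda\nu\,x\,y.\ \pi_0(\nu\ \s{rot}\ \tup{y,\dots,y,x,y,\dots,y}), \]
with $x$ in position $a$. Then $D\,\num a=\s{tt}$ and $D\,\num b=\s{ff}$. Applying $\Box^{n+2}D$ gives $\bx^{n+2}\s{tt}\approx\bx^{n+2}\s{ff}$.
\end{proof}

\begin{thm}[Undecidability]\label{thm:undec}
A theory that is not nilpotent is undecidable. If it is also recursively enumerable, then it is $\Sigma^0_1$-complete. This applies in particular to the equality of $\s{DGL}$.
\end{thm}

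\begin{proof}
Let $I$ and $J$ be disjoint, effectively inseparable, recursively enumerable sets. A set that contains $I$ and misses $J$ is undecidable, and if it is recursively enumerable then it is creative, hence $\Sigma^0_1$-complete \cite{Rog67}.

Every recursively enumerable set is Diophantine \cite{Mat93}. So from $i\in\NN$ we can compute polynomials $\varphi_i$ and $\psi_i$, in the same variables, which have roots just if $i\in I$ and $i\in J$ respectively. Let $M_i^\pm$ be the terms of Lemma~\ref{lem:sep}. If $\approx$ is not nilpotent, then $\{i\mid M_i^+\approx M_i^-\}$ contains $I$ and misses $J$.
\end{proof}

For example, the topos of trees is a $\s{GL}$-category \cite[\S5]{Kav20} in which no $\blacktriangleright^n2$ is subterminal. So it validates no decidable theory. The theorem also applies to unguarded recursion.

\begin{cor}\label{cor:lambdaY}
Consider the simply-typed $\lambda Y$-calculus with finite products. Let $\approx$ be a congruence that contains $\beta\eta$ and $Yf=f(Yf)$, is closed under substitution of types for atoms, and does not identify $\s{tt}$ with $\s{ff}$. Then $\approx$ is undecidable.
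\end{cor}

\begin{proof}
The term category of this calculus is a $\s{GL}$-category, with $F$ and $\delta$ identities. Interpretation in it is computable, and sends $\bx M$ to the image of $M$. So the preimage of $\approx$ is a theory that is not nilpotent.
\end{proof}

\subsection{The truncated theories}

For the converse we separate truncated normal expressions in a model over a finite chain of worlds.

\begin{thm}\label{thm:trunc}
$\s{DGL}_n$ is decidable for every $n\ge1$.
\end{thm}

\begin{proof}
On the product category $\Lambda^n$, with components $0,\dots,n-1$, put
\[ (FX)_i=\prod_{i<j<n}X_j. \]
Then $(F^2X)_i$ has a factor $X_k$ for each $i<j<k<n$, and we let the corresponding component of $\delta$ be the projection to $X_k$. This is a $\s{K4}$-category in which every $F^nX$ is terminal. By Lemma~\ref{lem:nil} it is a $\s{GL}$-category that validates $\s{DGL}_n$. We interpret $p$ as $(p,\dots,p)$, and write $A_i$ for the components of $\sem A$.

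Interpretation in this model is computable, and equality of its arrows is decidable. By Theorem~\ref{thm:nf} it remains to show that distinct normal expressions have distinct denotations in it.

Let $\Psi$ have $l<n$ locks, and let $a\in E(\Psi;A)$. Component $0$ of $a$ is a closed term of type $(T_\Psi A)_0$. Going through $\Psi$ from left to right, apply this term to each typed variable, and at the $i$th lock apply the projection $\s{pr}_i$ onto the factor with index $i$. We obtain a term $a^\flat:A_l$, in which a variable $x:B$ that follows $i$ locks has type $B_i$. The definitions give
\begin{gather*}
|x|^\flat=x,\quad |e\,t|^\flat=|e|^\flat\,|t|^\flat,\quad |\pi_ie|^\flat=\pi_i|e|^\flat,\quad |e[\vec w]|^\flat=\s{pr}_l\,|e|^\flat,\\
|\tup{t,t'}|^\flat=\tup{|t|^\flat,|t'|^\flat},\qquad |\lambda x.t|^\flat\,x=|t|^\flat,\qquad \s{pr}_{l+1}\,|\lambda w.t|^\flat=|t|^\flat,
\end{gather*}
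the last when $l+1<n$.

Let $t$ and $t'$ be normal expressions of the same type in such a stack. We show by induction on $t$ that $|t|^\flat=_{\beta\eta}|t'|^\flat$ implies $t\equiv t'$. At type $\mathbf 1$ both are $*$, and at a type $\Box A$ with $l+1=n$ both are $\lambda w.{?}$. The other non-atomic cases follow from the second line of equations.

At an atomic type both expressions are neutral. By the first line, $|t|^\flat$ and $|t'|^\flat$ each consist of a variable followed by applications and projections. By uniqueness of long normal forms, they have the same head, the same projections, and equal arguments. Now read $t$ and $t'$ outwards from the head. At each stage the type determines which kind of elimination comes next. A bracket is determined by the number of locks passed so far and by its projection $\s{pr}_j$. So $t$ and $t'$ have the same projections and brackets, and corresponding arguments lie in the same prefix of $\Psi$. The induction hypothesis identifies these arguments.
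\end{proof}

We can now prove part (4) of the Main Theorem. A nilpotent theory contains $\s{DGL}_n$ for some $n\ge1$, and this is decidable. Conversely, a decidable theory is nilpotent by Theorem~\ref{thm:undec}, and hence so is any theory that contains it. The statement about categories follows by Lemma~\ref{lem:nil}(1).

\subsection{Many nilpotent theories}

It is natural to ask whether every nilpotent theory is itself decidable. We answer this by constructing infinitely many independent equations over $\s{DGL}_6$.

Let $G\equiv\Box\Box p\to\Box p$. For $g:G$ write $\hat g\equiv\delta\circ g:\Box\Box p\to\Box\Box p$. The three arrows $\Box\delta_G$, $\delta_{\Box G}$ and $\delta_{\Box G}\circ\delta_G$, followed by the product isomorphism, define
\[ \theta:\Box^2G\times\Box^2G\times\Box G\to\Box^3(G\times G\times G). \]
For $r\ge1$ and $i\in\{1,2\}$ put
\[ H_r^i\equiv\lambda\tup{a,b,c}.\,\lambda y_1\,y_2.\ \big(\hat c\circ(\hat b\circ\hat a)^r\circ\hat c\big)\,y_i. \]
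Let $\mathcal E_r$ be the equation $\Box^3H^1_r\circ\theta\approx\Box^3H^2_r\circ\theta$. It says that the displayed composite is constant whenever $a$, $b$ and $c$ are supplied by $\theta$.

\begin{lem}\label{lem:indep}
For each $s\ge1$ there is a $\s{GL}$-category that validates $\s{DGL}_6$, and in which $\mathcal E_r$ holds under all valuations if and only if $r\ne s$.
\end{lem}

\begin{proof}
Consider the path with vertices $V=\{0,\dots,2s+2\}$. Give its first and last edges both of the labels $\alpha$ and $\beta$. Label the $2s$ edges in between $\alpha,\beta,\dots,\alpha,\beta$, in that order. For a label $\ell$ and $v\in V$, let $U_{\ell,v}$ be the set of $u<v$ such that all edges between $u$ and $v$ carry $\ell$.

Let $\mathcal R$ be the category of sets equipped with an arbitrary binary relation $\sim_{\ell,v}$ for each $\ell$ and $v$, and of functions that preserve these relations. It is cartesian closed: an exponential consists of all functions, with the logical relations. We use four product-preserving endofunctors of $\mathcal R$.
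\begin{itemize}
\item $K_\ell X$ is the set of $x\in X$ with $x\sim_{\ell,v}x$ for all $v$, with the induced relations.
\item $PX$ is the set $X^V$, where $\sim_{\ell,v}$ is agreement on $U_{\ell,v}$.
\item $P'X$ is the set $X^V$, where $\sim_{\ell,v}$ is agreement on $U_{\ell,v}\cup\{v\}$.
\end{itemize}
For $0\le i<j\le5$ define $F_{ij}$ by
\begin{gather*}
F_{01}=F_{12}=F_{23}=F_{45}=\mathrm{Id},\qquad F_{13}=K_\alpha,\qquad F_{02}=K_\beta,\qquad F_{03}=K_\alpha K_\beta,\\
F_{34}=P,\qquad F_{35}=P',\qquad F_{ij}=F_{i3}F_{3j}\quad(i<3<j).
\end{gather*}
For $i<j<k$, the set $F_{ik}X$ is contained in $F_{ij}F_{jk}X$, and the inclusion preserves the relations. On $\mathcal R^6$ put $(FX)_i=\prod_{j>i}F_{ij}X_j$, so that $(F^2X)_i\cong\prod_{i<j<k}F_{ij}F_{jk}X_k$. Let each component of $\delta$ be a projection followed by the inclusion. It is coassociative, because both composites are again made of projections and inclusions. Every $F^6X$ is terminal, so Lemma~\ref{lem:nil} gives a $\s{GL}$-category that validates $\s{DGL}_6$.

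Fix a valuation $(p_0,\dots,p_5)$ of $p$. Components $4$ and $5$ of $\Box\Box p$ are terminal. Hence the only factor of the codomain of $\mathcal E_r$ that can fail to be terminal is the one indexed by $0<1<2<3$. We have $(\Box\Box p)_3\cong Pp_5$ and
\[ G_3\cong[Pp_5,\ Pp_4\times P'p_5], \]
and $\hat g$ is the second component of $g$, viewed as a function $p_5^V\to p_5^V$. At the relevant factor, $\theta$ is a projection followed by the inclusion of
\[ K_\alpha G_3\times K_\beta G_3\times K_\alpha K_\beta G_3. \]
So $\mathcal E_r$ holds if $\hat c\circ(\hat b\circ\hat a)^r\circ\hat c$ is constant for all $(a,b,c)$ in this set. The converse holds when $p$ has a global element. For then so does $G$, and the factors that $\theta$ discards are inhabited.

If $g\in K_\ell G_3$, then output $v$ of $\hat g$ depends only on the inputs in $U_{\ell,v}$. For $c$ it depends only on those in $U_{\alpha,v}\cap U_{\beta,v}$. So the composite is constant unless there is a strictly increasing sequence of vertices whose steps follow edges that carry, in turn,
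\[ \text{both labels},\ \underbrace{\alpha,\ \beta,\ \dots,\ \alpha,\ \beta}_{2r},\ \text{both labels}. \]
The first and last steps must be the first and last edges of the path. The labels alternate in between, so every other step is a single edge. This forces $r=s$. Hence $\mathcal E_r$ holds for $r\ne s$.

For $r=s$, let each $p_i$ be $\{0,1\}$ with total relations. Let output $v$ of $\hat a$ be input $v-1$ if there is an edge labelled $\alpha$ from $v-1$ to $v$, and $0$ otherwise. Define $\hat b$ likewise for $\beta$, and $\hat c$ for the edges with both labels. Take the first components of $a$, $b$ and $c$ to be constant. Then $(a,b,c)$ lies in the required set. The composite copies input $0$ to output $2s+2$, so $\mathcal E_s$ fails.
\end{proof}

\begin{thm}
There are continuum many nilpotent theories. Some of them are recursively enumerable and undecidable.
\end{thm}

\begin{proof}
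For a set $I$ of positive integers, take the theory generated by $\s{DGL}_6$ and the equations $\mathcal E_r$ with $r\in I$. By Lemma~\ref{lem:indep} it contains $\mathcal E_s$ just if $s\in I$. It is recursively enumerable if $I$ is, and undecidable if $I$ is.
\end{proof}

\section{Conclusion \& further directions}

The dual-context calculi for $\s K$, $\s T$, $\s{K4}$ and $\s{S4}$ present the free models of their logics, and their equality is that of a fragment of the simply-typed $\lambda$-calculus. An implementation can therefore compare proofs without performing any commuting conversions. The calculus for $\s{GL}$ also presents the free model. However, as long as its fixed points unfold, equality can only be made decidable by identifying all proofs beyond a fixed modal depth.

We have not treated sums, or the idempotent variant of $\s{DS4}$. We also do not know the least order of types at which the equality of $\s{DGL}$ becomes undecidable, or whether every \emph{finitely axiomatized} nilpotent theory is decidable.

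\end{document}
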